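# Anderson localization in doped semiconductors beyond the Born approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the doping induced metal-insulator transition for electrons in the Thomas-Fermi screened potential of random donors and acceptors, treating the disorder to all orders. Earlier estimates of the critical density assume either the Ioffe-Regel-Mott (IRM) criterion or classical percolation. Assuming neither, we prove that the Fermi level is Anderson localized whenever the carrier density is below a fixed fraction of $n_*=(2gn_i)^{2/3}/(3\pi a_B)$, where $n_i$ is the impurity density, $g$ the degeneracy and $a_B$ the Bohr radius. This holds at every doping and compensation, and for heavy doping it extends up to the classical crossing threshold. We also solve the quantum IRM criterion without the Born approximation and find that its density tends exactly to $n_*$. The Born law $n_i^{3/5}$ therefore lies deep inside the insulator, and the Born law $n_i^{3/4}$ is an artifact of that approximation.

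## I. Introduction

A doped semiconductor at $T=0$ is an insulator at low carrier density $n$ and a metal at high density. Compensation lowers $n$ while adding charged impurities, so the critical density $n_c$ depends on the total impurity density $n_i$. We are concerned with the form of this dependence.

Three estimates are in use. The Mott criterion [1],
$$n_M\simeq0.02/a_B^3,\tag{1}$$
does not involve compensation. Shklovskii and Efros [2] argued that a strongly compensated electron gas breaks into classical puddles at
$$n_p\sim n_i^{2/3}/a_B .\tag{2}$$
Poduval and Das Sarma [3] treated the transition as Anderson localization [4] and located it by the IRM criterion $\epsilon_F\tau=\hbar$, with $\tau$ in the Born approximation. For heavy doping, up to a logarithm, they obtained
$$n_c\propto n_i^{3/5}\ \ (\text{transport time}),\qquad n_c\propto n_i^{3/4}\ \ (\text{quantum lifetime}).\tag{3}$$

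These laws disagree, and none is derived from the localization of the wave functions. Huang, Ayino and Shklovskii [5] argued on physical grounds that the transport criterion underestimates $n_c$. Percolation, however, omits tunneling between puddles, which Ref. [3] expects to matter at $T=0$. An infinite sample contains arbitrarily sharp resonances between puddles, so thick barriers do not by themselves imply an insulator.

The rigorous literature does not decide between the laws. Localization is known at sufficiently low energy for Gaussian potentials [6]. It is also known for Poisson impurities with bounded, compactly supported potentials of one sign, at low energy or at high density of repulsive scatterers [7]. Here the potentials are singular, of both signs and of infinite range. The energy is also not ours to choose, because $n$ fixes both the Fermi level and the screening length.

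In this work we prove localization at the Fermi level for $n\le\text{const}\times n_i^{2/3}/a_B$, with one constant for all doping levels. We also evaluate the quantum IRM criterion to all orders. The exponent $2/3$ is the one anticipated in Ref. [2]. What is new is that it is established as a bound on the quantum localization transition, and as the exact outcome of the IRM criterion.

Section II defines the model. Section III states both results and derives the one on the IRM criterion. Section IV proves a sufficient condition for localization, and Section V verifies it. Section VI expresses the results through the compensation, and Section VII summarizes and lists what remains open.

## II. Model and theory

We take a parabolic band with mass $m$, dielectric constant $\kappa$, Bohr radius $a_B=\kappa\hbar^2/me^2$ and fixed spin-valley degeneracy $g\ge2$. Donors ($z_j=-1$) and acceptors ($z_j=1$) form independent Poisson processes of densities $N_D>N_A$. We write $n_i=N_D+N_A$ and $n=N_D-N_A=(1-K)n_i$. The Hamiltonian is
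$$H=\frac{p^2}{2m}+V,\qquad V(\mathbf r)=\frac{e^2}{\kappa}\sum_jz_j\frac{e^{-q|\mathbf r-\mathbf r_j|}}{|\mathbf r-\mathbf r_j|},\qquad q^2=\frac{2gk_F}{\pi a_B},\tag{4}$$
with $k_F=(6\pi^2n/g)^{1/3}$ and $\epsilon_F=\hbar^2k_F^2/2m$. This is the model of Ref. [3] with the Lindhard factor set to one, a replacement that leaves Eq. (3) unchanged.

The potential has mean $\bar V<0$ and covariance $W^2e^{-qr}$, where $W^2=2\pi n_ie^4/\kappa^2q$. Substituting $q$ gives
$$\frac{\epsilon_F}{W}=\Big(\frac n{n_*}\Big)^{3/4},\qquad n_*=\frac{(2gn_i)^{2/3}}{3\pi a_B}.\tag{5}$$
The local $L^{5/2}$ norm of $V$ has moments of all orders, which makes $H$ almost surely essentially self-adjoint on $C_c^\infty$ [8].

Let $\mathcal N(E)$ be the integrated density of states per spin and valley. Dirichlet walls raise all levels, so for every cube $\Lambda$
$$\mathcal N(E)\ge|\Lambda|^{-1}\,\mathbb E\,\#\{\text{Dirichlet levels in }\Lambda\text{ that are}\le E\}.\tag{6}$$
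The Fermi level of the disordered system is $\mu=\sup\{E:g\mathcal N(E)\le n\}$.

We say that $H$ is *localized below* $E_*$ if two properties hold. First, its spectrum in $(-\infty,E_*]$ is almost surely pure point, with exponentially decaying eigenfunctions. Second, there is no diffusion:
$$\mathbb E\sup_t\big\||\mathbf r|\,e^{-iHt/\hbar}P_I\chi\big\|^2<\infty.\tag{7}$$
Here $P_I$ is the spectral projector on any bounded interval $I\subset(-\infty,E_*]$, and $\chi$ is the indicator of any bounded region. The system is an *Anderson insulator* if this holds for some $E_*>\mu$.

To define the quantum lifetime, let $A(t)=\mathbb E\langle\mathbf k|e^{-iHt/\hbar}|\mathbf k\rangle$ with $|\mathbf k|=k_F$. The plane wave is understood as a limit of broad normalized packets, and our estimates hold for any limit point. We let $\tau_q$ be the first time at which $|A|^2=1/e$. For exponential decay this is the usual lifetime. We write $n_{\rm IRM}$ for the supremum of the densities at which $\epsilon_F\tau_q\le\hbar$.

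In the derivations we measure lengths in $1/q$ and energies in $\hbar^2q^2/2m$. Then
$$H=-\Delta+b\sum_jz_ju(x-x_j),\qquad u=e^{-r}/r,\qquad b=2/(qa_B).$$
The impurity density becomes $\rho=\rho_D+\rho_A=n_i/q^3$, and $W$ becomes $w=b\sqrt{2\pi\rho}$. With $N=n_ia_B^3$ and $\nu=n/n_*$,
$$b\propto\nu^{-1/6}N^{-1/9},\qquad\rho=Nb^3/8\propto\nu^{-1/2}N^{2/3},\qquad w\propto\nu^{-5/12}N^{2/9},\tag{8}$$
$$(\rho_D-\rho_A)/g=k_F^3/6\pi^2,\qquad k_F^2=(\pi/gb)^2=\nu^{3/4}w.\tag{9}$$

We use three facts about Poisson sums. The covariance gives
$$\mathbb E\,[V(x)-V(y)]^2\le2w^2|x-y|.\tag{10}$$
As $\rho\to\infty$, the variable $(V(0)-\bar V)/w$ tends to a standard Gaussian, by dominated convergence in its characteristic function. Finally, Bernstein's inequality for $X=\sum_jz_jF(x_j)$ and $p\ge1$ reads
$$\big(\mathbb E|X-\mathbb EX|^p\big)^{1/p}\le Cp\,\big(\rho^{1/2}\|F\|_2+\|F\|_\infty\big).\tag{11}$$

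## III. Results for the critical density

Let $G$ be the centered Gaussian field with covariance $e^{-r}$. Let $\pi_s(h)$ be the probability that $\{G\le-h\}$ connects $[-s,s]^3$ to the boundary of $[-2s,2s]^3$. Following the crossing definition of percolation thresholds [9], set
$$h_c=\inf\{h:\liminf_{s\to\infty}\pi_s(h)=0\},\qquad\Phi(h)=\mathbb E\,(G(0)-h)_+^{3/2},\qquad\theta_c=\Phi(h_c)^{8/9}.$$
We show in Sec. V C that $h_c<\infty$. Hence $\theta_c$ is positive, and it is independent of all material parameters.

**Result 1.** *(a) There is $\theta_0>0$, depending only on $g$, such that the system is an Anderson insulator for all $N_D>N_A\ge0$ with $n\le\theta_0n_*$.*

*(b) For every $\theta<\theta_c$, it is an Anderson insulator for all $n\le\theta n_*$ once $n_ia_B^3$ is large enough.*

**Result 2.** *At all densities $\tau_q\ge0.88\,\hbar/W$, so that $n_{\rm IRM}\le1.19\,n_*$. Moreover, $n_{\rm IRM}/n_*\to1$ as $n_ia_B^3\to\infty$.*

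By Eq. (5), Result 1(a) says that the system is localized whenever the level broadening $W$ exceeds a fixed multiple of $\epsilon_F$. In this form, the insulating half of the IRM criterion is a theorem.

We now derive Result 2. The averaged energy distribution of a plane wave has mean $k_F^2+\bar V$ and variance $w^2$. Since $\cos x\ge1-x^2/2$,
$$|A(t)|\ge1-w^2t^2/2.$$
Thus $w\tau_q\ge[2(1-e^{-1/2})]^{1/2}>0.88$. By Eq. (5), $\epsilon_F\tau_q>\hbar$ for $n>1.19\,n_*$.

For the limit, let $N\to\infty$ with $\nu$ in a compact subset of $(0,\infty)$. Let $V_d$ be $V$ averaged with a smooth bump of width $d=w^{-1/2}$, and put $\psi_t=e^{i\mathbf k\cdot x-i(k_F^2+V_d)t}$. The packet envelope contributes nothing in the broad limit, and
$$(H-i\partial_t)\psi_t=\big[V-V_d-2t\,\mathbf k\cdot\nabla V_d+t^2|\nabla V_d|^2+it\Delta V_d\big]\psi_t.\tag{12}$$
By Eq. (10), the root mean squares of $V-V_d$, $\nabla V_d$ and $\Delta V_d$ are $O(wd^{1/2})$, $O(wd^{-1/2})$ and $O(wd^{-3/2})$. The fourth cumulant of $\nabla V_d$ is $O(b^4\rho d^{-5})$. It is smaller than $w^4d^{-2}$ by the factor $1/(\rho d^3)\propto N^{-1/3}$.

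For $t=O(1/w)$, the bracket in Eq. (12) therefore has root mean square $O(w^{3/4})$. Duhamel's formula gives
$$|A(t)|=\big|\mathbb E\,e^{-iV(0)t}\big|+O(w^{-1/4})=e^{-w^2t^2/2}+o(1).\tag{13}$$
Hence $w\tau_q\to1$ and $\epsilon_F\tau_q/\hbar\to\nu^{3/4}$, locally uniformly in $\nu$. Together with the upper bound, this proves Result 2. The limit also holds with the full Lindhard function, which changes $V-\bar V$ by $o(w)$ in root mean square because $q/k_F\to0$.

The Gaussian in Eq. (13) is the familiar classical line shape [10]. It explains the exponent $3/4$ in Eq. (3). In physical units the weak-screening Born rate is $\hbar/\tau_q=2W^2/(\hbar v_Fq)$. At $n\sim n_*$ this exceeds the exact bound by a factor of order $N^{1/9}$.

The next two sections prove Result 1.

## IV. A criterion for Anderson localization

We show here that isolated puddles imply localization, with all resonances included. We use multiscale analysis [11] in the two-box form of von Dreifus and Klein [12]. That the tails of remote impurities can smooth the level distribution is an idea developed by Chulaevsky [13]. We use it by displacing a single impurity. The resulting bound is exponentially weak, but it suffices because tunneling decays much faster than the screened potential.

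From now on $|x|$ is the maximum norm, $\Lambda_r(x)$ is the cube of half-side $r$ centered at $x$, and $\Lambda_r=\Lambda_r(0)$. Consider a sequence of models, each with an energy $E_*$, a length $\ell$ and a barrier height $M\to\infty$. Put
$$S=\lceil\ln M\rceil,\qquad L_0=S^4\ell.$$

Tile space with closed *cells* of half-side $\ell$, centered on $2\ell\mathbb Z^3$. The cell at $x$ is a *well* if the lowest Dirichlet level of $H$ in the enlarged cube $\Lambda_{3\ell}(x)$ is below $E_*+M$. Otherwise it is a *barrier*. Cells that touch, even at a corner, are connected. At most $(26e)^j<e^{5j}$ connected sets of $j$ cells contain a given cell.

**Criterion.** *Suppose that*

*(A) $b,\ 1/b,\ \rho,\ E_*\le M^5$, $\ \ell\ge1/S$, and $\rho\ell^3\ge S^{-6}$;*

*(B) with probability tending to one, no connected set of $S$ wells meets the closed cube $\Lambda_{L_0}$.*

*Then $H$ is localized below $E_*$ for all sufficiently late members of the sequence.*

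All inequalities below refer to such late members and to energies $E\le E_*$.

### A. Local estimates

*Distant impurities.* For $L\ge L_0$, let $V_{x,L}$ be the potential of the impurities in $\Lambda_{6L}(x)$. On $\Lambda_{3L}(x)$, any collection of the other impurities contributes at most
$$T=b\sum_{x_j\notin\Lambda_{6L}(x)}e^{3L-|x_j-x|},\qquad\mathbb E\,T\le Cb\rho L^2e^{-3L}.$$
Call $(x,L)$ *quiet* if $T\le e^{-L}/2$. By Markov's inequality, this fails with probability at most $e^{-L}$.

An *$(x,L)$-solution* is an $H^2$ solution of $(-\Delta+V_{x,L}+U)\psi=E\psi$ in $\Lambda_{3L}(x)$, for some real $U$ with $|U|\le e^{-L}$. We measure it by
$$f(y)=\|\psi\|_{L^2(\Lambda_\ell(y))}.$$
For any Schrödinger operator $H'$ and any real, compactly supported Lipschitz function $\eta$,
$$\langle\eta\psi,H'\eta\psi\rangle={\rm Re}\langle\eta^2\psi,H'\psi\rangle+\|\psi\nabla\eta\|^2.\tag{14}$$

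*Decay in a barrier.* Let $(0,L_0)$ be quiet, let $\psi$ be a $(0,L_0)$-solution, and let $y\in\Lambda_{2L_0}$ lie in a barrier. Choose
$$\eta(y')=\sinh\big[\tfrac12\sqrt M\min\{\ell,(2\ell-|y'-y|)_+\}\big].$$
It is supported in the enlarged cube and obeys $|\nabla\eta|^2\le\frac M4(1+\eta^2)$. Equation (14) gives $\frac M2\|\eta\psi\|^2\le\|\psi\nabla\eta\|^2$, and hence $\|\eta\psi\|\le\|\psi\|_{L^2(\Lambda_{2\ell}(y))}$. Therefore
$$f(y)\le e^{-\sqrt M\ell/3}\max_{|y'-y|\le\ell}f(y').\tag{15}$$

*Resonances are rare.* Let $r\ge S^2$ and $20r\le L\le r^2$. Fix $J$ points $y\in\Lambda_{2.5L}$ and at most $e^r$ *test domains*, each contained in one of the cubes $\Lambda_r(y)$. A test domain is either a cube of half-side at least $\ell$ or the interior of a union of cells. We translate the whole family to any center $x$.

Call $x$ *nonresonant* at $E$ if two conditions hold:

- The number $Q$ of impurities in $\Lambda_{6L}(x)$ satisfies $bQ\le e^r$.
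- In no test domain does $-\Delta+V_{x,L}$ have a Dirichlet level within $e^{-19r}$ of $E$.

We claim that for $|x-x'|\ge12L$,
$$\mathbb P(x\text{ and }x'\text{ are both resonant at some }E)\le3e^{-r/2}+2Je^{-\rho r^3}.\tag{16}$$

The bound on $Q$ fails with probability at most $e^{-r/2}$ at each center. When it holds, we add $Q$ copies of the hydrogen bound $-\Delta/2Q-bu\ge-b^2Q/2$ and obtain
$$-\Delta+V_{x,L}\ge-\tfrac12\Delta-\tfrac12e^{2r}.\tag{17}$$
Only the first $e^{4r}$ levels of a test domain can then lie below $E_*+1$. So at most $e^{10r}$ pairs of levels, one from each center, need to be compared.

To each $y$ attach the control cube $y+(2r,4r)\times(-r,r)^2$. All $2J$ control cubes contain an impurity, except with probability $2Je^{-8\rho r^3}$. Pick one impurity at random from an occupied control cube, and condition on everything but its first coordinate $\zeta$. This coordinate is uniform on an interval of length $2r$.

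Every point of $\Lambda_r(y)$ is within Euclidean distance $6r$ of this impurity, and at least $r$ away along the first axis. Thus
$$-\partial_\zeta u\ge e^{-6r}/36r\ge e^{-7r}\quad\text{throughout }\Lambda_r(y).$$
By the min-max principle, every level of a test domain in $\Lambda_r(y)$ moves monotonically with $\zeta$, at a rate of at least $be^{-7r}$. The levels at the other center do not move. A given pair is therefore within $2e^{-19r}$ with probability at most $e^{-11r}$. Summing over pairs proves Eq. (16).

*Crossing a nonresonant domain.* If $x$ is nonresonant, every $(x,L)$-solution satisfies, for every test domain $D$,
$$\sup_Df\le e^{21r}\max_{\partial D}f.\tag{18}$$
To see this, take a smooth $\eta$ supported in $D$ and equal to one at distance $\ge\ell/2$ from $\partial D$. Then $\eta\psi$ is the Dirichlet resolvent applied to $-2\nabla\eta\cdot\nabla\psi-\psi\Delta\eta$. The resolvent has norm at most $2e^{19r}$, because $|U|\le e^{-20r}$.

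By Eqs. (14) and (17), the norm of $\nabla\psi$ on the support of $\nabla\eta$ is at most $Ce^r$ times the norm of $\psi$ in the $\ell$-neighborhood of $\partial D$. That neighborhood is covered by $C(r/\ell)^3$ cubes $\Lambda_\ell(y)$ with $y\in\partial D$. The remaining powers of $r$ and $1/\ell$ are smaller than $e^r$, which gives Eq. (18).

### B. Induction on the length scale

Define
$$R_k=2^{k+11},\qquad L_{k+1}=R_kL_k,\qquad\alpha_0=\frac{\sqrt M}{4S^4},\qquad\alpha_{k+1}=\alpha_k\Big(1-\frac{500}{R_k}\Big).$$
Then $\alpha_k\ge\alpha\equiv\alpha_0/2$, and $\alpha\to\infty$. Call $x$ *$k$-good* at $E$ if every $(x,L_k)$-solution satisfies
$$f(y)\le e^{-\alpha_kL_k}\max_{|y'-y|\le L_k}f(y')\quad\text{whenever }|y-x|\le L_k.\tag{19}$$
This property depends only on the impurities in $\Lambda_{6L_k}(x)$.

Let $p_k$ be the supremum, over $|x-x'|\ge12L_k$, of the probability that $x$ and $x'$ are both $k$-bad at some common $E$. Such events are projections of Borel sets and hence measurable.

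*First scale.* Take $r=S^3\ell$. As test domains take the interiors of all connected sets of fewer than $S$ cells that meet $\Lambda_{L_0}$. There are at most $CS^{12}e^{5S}\le e^r$ of them, with $J\le CS^{12}$ and $\rho r^3\ge S^3$.

Suppose that the event in (B) occurs and that the origin is quiet and nonresonant. A point $y\in\Lambda_{L_0}$ lies either in a barrier or in the interior $D$ of a maximal cluster of wells. In the second case every point of $\partial D$ lies in a barrier. Equations (15) and (18) then give Eq. (19), because $21r\ll\sqrt M\ell$. By translation invariance and Eq. (16), $p_0\to0$.

*Inductive step.* Write $L=L_k$, $L'=L_{k+1}$ and $r=100L$. Consider the grid $x+L\mathbb Z^3$ inside $\Lambda_{2.5L'}(x)$, which has at most $(6R_k)^3$ points. The test domains are the cubes of half-side $jL$, $1\le j\le100$, centered on grid points.

We show that $x$ is $(k+1)$-good under three assumptions:

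1. All grid points are quiet at scale $L$.
2. The center $x$ is nonresonant at scale $L'$.
3. There are no four $k$-bad grid points with mutual distances $\ge12L$.

By the first assumption, an $(x,L')$-solution is a $(y,L)$-solution for every grid point $y$. By the third, the inequality in Eq. (19) holds at every point of $\Lambda_{2.4L'}(x)$ outside three cubes of side $26L$. Call these points regular.

For an irregular point $y\in\Lambda_{2L'}(x)$, consider the 100 test cubes around the nearest grid point. Each exceptional cube meets at most 27 of their boundaries, so some boundary is entirely regular. Equations (18) and (19) give
$$f(y)\le e^{(2100-\alpha_k)L}\max_{|y'-y|\le102L}f(y')\le\tfrac12\max_{|y'-y|\le102L}f(y').\tag{20}$$

Now start at any $y$ with $|y-x|\le L'$. Apply Eq. (19) at regular points and Eq. (20) at irregular ones, moving each time to the maximizing point. Stop when the distance from the start exceeds $L'-102L$. If this never happens, then $f(y)=0$.

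Otherwise the distance has swept the interval $[0,L'-102L]$. Outward steps from irregular points cover at most three intervals of length $128L$. Each regular step covers at most $L$, so at least $R_k-486$ steps were regular. This proves Eq. (19) at scale $k+1$.

Four separated bad points form two independent pairs. Using Eq. (16), we find
$$p_{k+1}\le2(6R_k)^{12}p_k^2+CR_k^3\big(e^{-L_k}+e^{-\rho L_k^3}\big).$$
Put $a_k=2(12R_k)^{12}p_k$. Both $L_k$ and $\rho L_k^3$ are at least $2^kS^3$, so $a_{k+1}\le a_k^2+\frac14e^{-2^{k+1}}$. Since $a_0\to0$, induction gives
$$p_k\le a_k\le\tfrac12e^{-2^k}.\tag{21}$$

### C. Localization

The last step follows Refs. [12,14]. Let $\chi_y$ be the indicator of $\Lambda_\ell(y)$. For $\phi$ supported in a cube, Sobolev's inequality gives $\|V\phi\|\le\frac12\|\Delta\phi\|+C\|V\|_2^4\|\phi\|$, with the norm of $V$ taken on that cube. Together with Eq. (14), this bounds the local $H^2$ norm of a unit vector in the range of $P_I$ by a polynomial in the local $L^2$ norm of $V$.

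The embedding of $H^2$ into $L^2$ on a three-dimensional cube is Hilbert-Schmidt. Hence $\|\chi_yP_I\|_{\rm HS}$ has finite moments, and $(1+|x|)^{-2}P_I$ is almost surely Hilbert-Schmidt. The eigenfunction expansion theorem [15] then provides, for spectrally almost every $E$, a nonzero solution of $H\psi=E\psi$ with polynomially bounded $f$. It is locally $H^2$ by elliptic regularity.

Consider the origin and the points $x\in L_k\mathbb Z^3$ with $12L_k\le|x|\le40L_{k+1}$. By Eq. (21) and the Borel-Cantelli lemma, almost surely for large $k$ they are all quiet, and no such $x$ is bad at the same energy as the origin.

For a nonzero polynomially bounded solution, Eq. (19) fails at the origin for all large $k$. All those $x$ are therefore good. For $26L_k\le|y|\le26L_{k+1}$ we can iterate Eq. (19) $\lfloor|y|/2L_k\rfloor$ times, which gives $f(y)\le C_\psi e^{-\alpha|y|/4}$. Thus the spectrum is pure point, with exponentially decaying eigenfunctions.

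Next let $12L_k\le|y|<12L_{k+1}$. Outside an event of probability $p_k+2e^{-L_k}$, each eigenfunction $\psi_a$ with energy in $I$ obeys the inequality in Eq. (19) at $0$ or at $y$. The Cauchy-Schwarz inequality and the Hilbert-Schmidt moments give
$$\mathbb E\sup_t\|\chi_ye^{-iHt}P_I\chi_0\|\le\mathbb E\sum_a\|\chi_y\psi_a\|\|\chi_0\psi_a\|\le C\Big[L_k^{3/2}e^{-\alpha L_k}+(p_k+2e^{-L_k})^{1/2}\Big],$$
where $C$ may depend on the model and on $I$. Since $\ln L_{k+1}=O(k^2)$, the right side decays faster than any power of $|y|$. Summing over cells gives Eq. (7) and proves the criterion.

## V. Anderson localization for light and heavy doping

If Result 1 were false, there would be a sequence of noninsulating systems with either $\nu\to0$, or $N\to\infty$ and $\nu\le\theta<\theta_c$. Passing to a subsequence, we may assume that $N\le1$ throughout or that $N\ge1$ throughout. In each case we verify the criterion with some $E_*>\mu$, which is a contradiction.

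For $N\le1$, Eq. (8) gives $b\to\infty$ and $\rho\le b^3$. We take $M=\frac12b\,u(6\sqrt3)$, so that a donor anywhere in $\Lambda_3$ lowers the potential in all of $\Lambda_3$ by at least $2M$. A further subsequence falls under case A or case B.

### A. Isolated donors: $N\le1$ and $\rho<S^{-6}$

Set $E_*=-2M$ and define $\ell$ by $\rho(8\ell)^3=e^{-400}$. Then $\ell\ge cS^2$, and (A) holds.

At each point, consider the potential of the impurities farther away than $\ell$. Its largest modulus in $\Lambda_{3L_0}$ has mean at most $Cb\rho L_0^3e^{-\ell/2}\to0$. So, with probability tending to one, a cell at $x\in\Lambda_{2L_0}$ can be a well only if $\Lambda_{4\ell}(x)$ contains an impurity.

Among any $S$ cells, at least $S/64$ have disjoint cubes $\Lambda_{4\ell}$. The probability that (B) fails is therefore at most $CS^{12}e^{5S-400S/64}+o(1)$, which tends to zero.

It remains to locate $\mu$. With probability $(1-o(1))\rho_D$, a given unit cube has the following properties:

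- It contains one donor, at least $b^{-1/2}$ from its faces.
- No other impurity lies within unit distance of the cube.
- The remaining impurities produce a potential smaller than $b$ in it.

The last property follows from Markov's inequality, since the largest modulus of that potential has mean $O(b\rho)$. Take the hydrogen ground state, which has radius $2/b$, and cut it off at radius $b^{-1/2}$. Since $u\ge1/r-1$, its energy is at most $-(1-o(1))b^2/4$.

By Eq. (6) and $g\ge2$, we have $g\mathcal N(-b^2/8)>\rho_D$. Thus $\mu\le-b^2/8<E_*$.

### B. Compensated impurity band: $N\le1$ and $\rho\ge S^{-6}$

Take $\ell=1$ and $E_*=\mu+M$. Let $\lambda$ be the lowest Dirichlet level in $\Lambda_3$. Equations (6) and (9) give
$$\mathbb P(\lambda<\mu)\le216\,k_F^3/6\pi^2=O(b^{-3}).\tag{22}$$
The lowest free mode of the cube and Markov's inequality show that $\lambda\le1+8\pi b\rho$ with probability at least $1/2$. Hence $\mu\le1+8\pi b^4$, and (A) holds.

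If $\lambda<\mu+2M$, adding one donor anywhere in $\Lambda_3$ pushes $\lambda$ below $\mu$. Let $X$ be the number of donors in $\Lambda_3$, with mean $\bar X\ge108S^{-6}$. For a Poisson process, adding a uniformly placed point is equivalent to weighting configurations by $X/\bar X$ (the Mecke formula [16]). Therefore
$$\mathbb P(\lambda<\mu+2M)\le\frac{\mathbb E[X\,1_{\lambda<\mu}]}{\bar X}\le\Big(1+\frac1{\bar X}\Big)^{1/2}\mathbb P(\lambda<\mu)^{1/2}\le CS^3b^{-3/2}.$$
Only $O(S^{12})$ cells meet $\Lambda_{L_0}$, and $S=O(\ln b)$. With probability tending to one, none of them is a well. This proves (B).

### C. Heavy doping: $N\ge1$

Equation (8) now gives $\rho,w\to\infty$, $b\le2\rho^{1/3}$ and $\rho\le Cw^3$. We may assume $\nu\le\theta<\theta_c$. Fix $h>h_c$ and $\delta>0$ with $\theta^{9/8}<\Phi(h+5\delta)$, and set
$$M=\delta w,\qquad E_*=\bar V-(h+4\delta)w.$$
The length $\ell$ will be a small constant. Then (A) holds, and $S=O(\ln\rho)$.

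*Fermi level.* Apply Eq. (6) to a cube of side $\gamma w^{-1/2}$. Its free levels are $we_i/\gamma^2$, where $e_i$ are those of the unit cube. By Eq. (10), the matrix elements of $V-V(0)$ between any fixed number of modes are $o(w)$ in probability. The min-max principle and the Gaussian limit give
$$\liminf w^{-3/2}\mathcal N\big(\bar V-(h+5\delta)w\big)\ge\gamma^{-3}\sum_i\mathbb P\big(e_i/\gamma^2+G(0)<-h-5\delta\big).$$
By Weyl's law, the right side tends to $\Phi(h+5\delta)/6\pi^2$ as $\gamma\to\infty$. This exceeds the value $\nu^{9/8}/6\pi^2$ required by Eq. (9). Hence $\mu<E_*$.

*Coulomb singularities.* Write $u=u_1+u_2$ with $u_1=\min(u,\rho^{1/3})$. Let $V_1$ be the potential generated by $u_1$, with its mean subtracted, and let $V_2$ be the potential generated by $u_2$. Since $\mathbb EV_2\le0$, we have $V\ge\bar V+V_1+V_2$.

The kernel $u_2$ is at most $1/r$ and vanishes for $r>\rho^{-1/3}$. Cover $\Lambda_{3L_0}$ by cubes of side $\rho^{-1/3}$. There are at most $e^{6S}$ of them, and each contains one impurity on average. With probability tending to one, none contains more than $7S$. On each small cube, the Hardy and Cauchy-Schwarz inequalities give, for any $\beta>0$,
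$$\int u_2(x-x_j)|\psi|^2\le\beta\int|\nabla\psi|^2+C(\beta^{-1}+\rho^{1/3})\int|\psi|^2.$$
Choosing $\beta$ to be a small multiple of $1/bS$ and summing, we obtain in this region
$$-\Delta+V_2\ge-C(b^2S^2+bS\rho^{1/3})\ge-CS^2\rho^{-1/6}w=-o(w).$$
Every well in $\Lambda_{2L_0}$ must therefore satisfy
$$V_1\le-(h+2\delta)w\quad\text{somewhere in its enlarged cube}.\tag{23}$$

*Far field.* Tile space with *blocks* $\Lambda_s(x)$, $x\in2s\mathbb Z^3$, where $s$ is a large constant. On $\Lambda_{3s}(x)$, split $V_1/w$ into a centered near field, due to the impurities in $\Lambda_{5s}(x)$, and a centered far field.

For $|x-y|\ge6s$, let $X_{xy}$ be the largest modulus on $\Lambda_{3s}(x)$ of the contribution of block $y$. These two regions are at least $|x-y|/3$ apart. We apply Eq. (11) to this contribution and its first two derivatives, and bound the maximum by the $H^2$ norm. For large $s$ and all $p\ge1$, this gives
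$$(\mathbb EX_{xy}^p)^{1/p}\le Cps^3e^{-|x-y|/3}\le p\,e^{-|x-y|/4}.\tag{24}$$
Let $\sigma=\sum_ye^{-|x-y|/4}$, summed over the far blocks. It tends to zero as $s\to\infty$.

For a set of $j$ blocks $x$, put $Z_y=\sum_xX_{xy}$. These variables are independent. They satisfy $(\mathbb EZ_y^p)^{1/p}\le pc_y$, with $c_y\le\sigma$ and $\sum_yc_y=j\sigma$. Expanding the exponential gives $\mathbb E\exp[Z_y/(2e\sigma)]\le e^{c_y/\sigma}$. Hence
$$\mathbb P(\text{the far field exceeds }\delta\text{ in modulus for at least }j/2\text{ of the blocks})\le e^{j-\delta j/(4e\sigma)}.\tag{25}$$

*Near field.* The difference of two translates of $u_1$ at distance $d$ has $L^2$ norm at most $Cd^{1/2}$. Its supremum is at most $C\min(\rho^{1/3},\rho^{2/3}d)\le C(\rho d)^{1/2}$. By Eq. (11), increments of the near field have eighth moment at most $Cd^4$, so Kolmogorov's criterion gives tightness.

Cumulants beyond the second vanish in the limit, since $\|u_1\|_\infty/\sqrt\rho\to0$. The near field therefore converges in law, in the uniform norm, to
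$$G_s=(2\pi)^{-1/2}\int_{\Lambda_{5s}(x)}u(\cdot-y)\,dB(y),$$
where $dB$ is white noise. The same integral over all space is $G$. Equation (24) holds for white noise as well, so $\mathbb E\max_{\Lambda_{3s}(x)}|G-G_s|\le\sigma$.

Call the block at $x$ *open* if a connected chain of cells in $\Lambda_{2.5s}(x)$ joins it to $\partial\Lambda_{2s}(x)$, with the near field at most $-(h+\delta)$ somewhere in the closed enlarged cube of each cell. Fix $\varepsilon$ by $2\varepsilon^{1/250}=e^{-6}$.

Suppose a block is open for $G_s$. Then $G\le-h$ along the chain, unless $|G-G_s|$ or the oscillation of $G$ over an enlarged cube exceeds $\delta/2$. Since $h>h_c$, we can choose $s$ large, with $\sigma\le\delta/(28e)$, and then the integer $s/\ell$ large, so that these possibilities have total probability below $\varepsilon$.

Being open is a closed condition on the field. By the convergence in law, a block of the Poisson model is also eventually open with probability below $\varepsilon$.

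*Counting.* Among any $j/2$ blocks, at least $j/250$ have disjoint cubes $\Lambda_{5s}$ and hence independent near fields. Combining this with Eq. (25), we find
$$\mathbb P(\text{each of }j\text{ given blocks is open or has far field exceeding }\delta)\le2^j\varepsilon^{j/250}+e^{-6j}=2e^{-6j}.\tag{26}$$

A connected set of $S$ wells has diverging diameter, and it meets a connected set of at least $j=\lfloor cS\rfloor$ blocks. By Eq. (23), each of these blocks is open or has a far field exceeding $\delta$ in modulus. The probability that (B) fails is thus at most $CS^{12}e^{5j-6j}+o(1)$, which tends to zero.

Finally we check that $h_c<\infty$, by applying the same count to $G$ itself. Take $\delta=1$ and fix $s$ with $\sigma\le1/(28e)$. For large $h$, the field $G_s$ reaches $-(h+1)$ in $\Lambda_{3s}$ with probability below $\varepsilon$. Equation (26) then shows that $\pi_{s'}(h+2)\to0$ as $s'\to\infty$. This completes the proof of Result 1.

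## VI. Critical density as a function of compensation

With $n=(1-K)n_i$, Result 1(a) states that the system is an Anderson insulator whenever
$$(1-K)\,n_i^{1/3}a_B\le\theta_0\frac{(2g)^{2/3}}{3\pi},\quad\text{or equivalently}\quad na_B^3\le\frac{4g^2\theta_0^3}{27\pi^3(1-K)^2}.\tag{27}$$
This holds for all $0\le K<1$. At $K=0$ it has the form of the Mott criterion, although the model contains no Hubbard repulsion. As $K\to1$ it has the form of Eq. (2), and by Result 1(b) the constant $\theta_0$ may then be replaced by any $\theta<\theta_c$.

The Born transport time of Ref. [3] gives, for weak screening,
$$k_Fl\simeq\frac{k_F^5a_B^2}{4\pi n_i\ln(2k_F/q)}.$$
On the line $n=\theta n_*$ this grows as $N^{1/9}/\ln N$. There are thus Anderson insulators with arbitrarily large Boltzmann values of $k_Fl$. No choice of the numerical threshold can make the transport criterion locate the transition at strong compensation.

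For the quantum criterion, Result 2 gives
$$n_{\rm IRM}a_B^3\simeq\frac{4g^2}{27\pi^3(1-K)^2}\qquad(K\to1).\tag{28}$$
For $g=2$ this is $0.019/(1-K)^2$, or $n_{\rm IRM}\simeq0.27\,n_i^{2/3}/a_B$. The coefficient is close to the Mott value in Eq. (1), but our derivation of Eq. (28) does not extend to $K=0$.

## VII. Conclusion

We have proved that screened Coulomb disorder localizes the Fermi level below a fixed fraction of $n_*$ at every doping and compensation. We have also solved the quantum IRM criterion exactly in the heavy doping limit. Table I compares these results with the earlier estimates.

**Table I.** Critical density for heavy doping, omitting logarithms.

| Method | Dependence on $n_i$ | Dependence on $K$ | Status in model (4) |
|---|---|---|---|
| Transport IRM, Born [3] | $n_i^{3/5}$ | $(1-K)^{-3/2}$ | Lies inside the insulator |
| Quantum IRM, Born [3] | $n_i^{3/4}$ | $(1-K)^{-3}$ | Violates the exact lifetime bound |
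| Percolation [2,5] | $n_i^{2/3}$ | $(1-K)^{-2}$ | Classical estimate |
| Quantum IRM, all orders | $n_{\rm IRM}/n_*\to1$ | Eq. (28) | Result 2 |
| Anderson localization | $\liminf n_c/n_*\ge\theta_c$ | Eq. (27) | Result 1 |

Result 1 is a lower bound on the critical density. We expect that $h_c$ is the ordinary percolation level of $G$ and that $n_c/n_*\to\theta_c$, but we have proved neither. Result 2 shows that momentum states are long lived for $n\gg n_*$, which is weaker than the existence of extended states. We have not computed $\theta_0$ or $\theta_c$, and the approach to the heavy doping limit is governed by small powers of $n_ia_B^3$.

As in Ref. [3], interactions enter only through static linear screening. Real screening weakens once puddles form [2]. For $n_ia_B^3\ge1$, Result 1 remains true if $q$ is replaced by any smaller positive value. This is because lowering $q$ increases $\rho$ and $w$ and decreases $\rho/w^3$ and $\epsilon_F/W$, so the assumptions of Sec. V C are preserved. A proof of localization with self-consistent nonlinear screening, or with the Friedel tails of the Lindhard potential, remains open.
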